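# A necessary and sufficient condition for moderate deviations of lacunary sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Hadamard lacunary sequence $(a_k)$ and every speed between the central limit and large deviation scales, we give an arithmetic condition that is necessary and sufficient for the sums $\sum_{k\le n}f(a_kx)$ to satisfy the Gaussian moderate deviation principle for all non-degenerate $f$ that are Hölder continuous or of bounded variation. For trigonometric polynomials we also determine what happens when the condition fails: the moderate deviations are always those of an explicit Gaussian variance mixture. For $a_k=2^k+k$ this gives a non-convex rate function at speed $\log n$.

## 1. Introduction

Throughout, $(a_k)_{k\ge1}$ is a sequence of positive integers with $a_{k+1}\ge qa_k$ for some $q>1$, and $x$ is uniformly distributed on $[0,1)$. We write $e(x)=e^{2\pi ix}$. For a bounded real $1$-periodic Borel function $f$ of mean zero, put
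$$S_n=S_n^f=\sum_{k=1}^nf(a_kx),\qquad \sigma_n^2=\mathbb E S_n^2 .$$
We call $f$ *non-degenerate* if $\liminf\sigma_n^2/n>0$. A *speed* is a positive sequence with $s_n\to\infty$ and $s_n=o(n)$. The *Gaussian MDP* (moderate deviation principle) holds at speed $s_n$ if $S_n/(\sigma_n\sqrt{s_n})$ satisfies the large deviation principle (LDP) with speed $s_n$ and rate function $t^2/2$.

### Previous results

Aistleitner and Berkes [1] showed that the central limit theorem holds for all non-degenerate $f$ of bounded variation if and only if, for all $b,c\in\mathbb N$,
$$\sup_{d\ne0}\#\{(k,\ell)\in\{1,\dots,n\}^2: ba_\ell-ca_k=d\}=o(n).\tag{AB}$$
For moderate deviations, the following is known.

* Prochno and Strzelecka [13] proved the Gaussian MDP for non-degenerate even trigonometric polynomials when all ratios $a_{k+1}/a_k$ are integers and $s_n=o(n/\log^2n)$. They also proved it at every speed when $a_{k+1}/a_k\to\infty$. Their question (Q2) asks what happens for a general sequence satisfying (AB).
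* Aistleitner, Frühwirth, Hauke and Manskova [2] proved it for every lacunary sequence and every speed, for the single function $f(x)=\cos2\pi x$. They point out that for general $f$ the criteria of [13] are only sufficient, in contrast with the sharp criterion (AB).
* Aistleitner, Frühwirth and Prochno [3] treated trigonometric polynomials under the assumption that every nontrivial equation $ba_\ell-ca_k=d$ has $O(n/g_n)$ solutions. They obtained exact Gaussian tail asymptotics up to $(1-\varepsilon)\sqrt{2\log g_n}$ standard deviations. This is finer than an MDP, but is confined to speeds $O(\log n)$. They remark that larger deviations must be controlled by effects other than two-term equations, and leave this open.
* Integer ratios are also accessible by dynamical methods. See [8] for the stationary case. For sequential expanding maps, Hafouta [10, Theorems 2.15, 2.16] obtains speeds up to $n^{1/3-\varepsilon}$, and all speeds when a limiting pressure exists.

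### New results

Call $f$ *admissible* if it is as above and, for some $\beta>1$,
$$\int_0^1\operatorname{osc}\big(f;(x-\delta,x+\delta)\big)\,dx=O\big((\log 1/\delta)^{-\beta}\big)\qquad(\delta\to0).$$
Every mean-zero function that is Hölder continuous or of bounded variation is admissible.

A finite set $\Lambda\subset\mathbb Z$ is *dissociated* if $\sum_{\gamma\in\Lambda}\epsilon_\gamma\gamma=0$ with $\epsilon_\gamma\in\{0,\pm1\}$ forces all $\epsilon_\gamma=0$. The *additive dimension* $\dim A$ of a finite set $A$ is the largest size of a dissociated subset. For positive integers $b,c,h$ put
$$d_k=ba_{k+h}-ca_k .$$
Let $E_m(n)$ be the number of tuples $(k_1,\dots,k_{2m})\in\{1,\dots,n\}^{2m}$ with all $d_{k_i}\neq0$ and
$$d_{k_1}+\dots+d_{k_m}=d_{k_{m+1}}+\dots+d_{k_{2m}}.$$

**Theorem 1.** *For every lacunary sequence $(a_k)$ and every speed $(s_n)$, the following are equivalent.*

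*(a) The Gaussian MDP holds at speed $s_n$ for every non-degenerate admissible $f$.*

*(b) It holds for the functions $\cos2\pi bx\pm\frac12\cos2\pi cx$, for all positive integers $b\ne c$.*

*(c) For all $b,c,h$ we have $E_m(n)^{1/(2m)}=o(n)$, where $m=\lceil s_n\rceil$.*

*(d) For all $b,c,h$ and all finite sets $A_n\subset\mathbb Z\setminus\{0\}$ with $\dim A_n=O(s_n)$,*
$$\#\{k\le n: ba_{k+h}-ca_k\in A_n\}=o(n).$$

Condition (AB) is equivalent to (d) for one-element sets $A_n$ (see Section 6). So passing from the central limit theorem to speed $s_n$ amounts to replacing a single integer by a set of dimension $O(s_n)$.

The second theorem needs no arithmetic assumption. Let $f$ be a trigonometric polynomial, and write $S_n(x)=\sum_{\gamma\ne0}u_\gamma e(\gamma x)$. Define the *local variance*
$$V_n(x)=\frac1n\sum_{1/2\le\gamma'/\gamma\le2}u_\gamma\overline{u_{\gamma'}}\,e\big((\gamma-\gamma')x\big).$$
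It is real, it is bounded uniformly in $n$, and $\mathbb EV_n=\sigma_n^2/n$. We use the conventions $0/0=0$ and $t^2/0=\infty$ for $t\neq0$.

**Theorem 2.** *Let $f$ be a real trigonometric polynomial of mean zero, and let $(s_n)$ be a speed.*

*(i) Suppose that along some subsequence $V_n$ satisfies the LDP with speed $s_n$ and rate function $J$. Then along that subsequence $S_n/\sqrt{ns_n}$ satisfies the LDP with speed $s_n$ and good rate function*
$$I(t)=\inf_{v\ge0}\Big\{J(v)+\frac{t^2}{2v}\Big\}.$$
*Every subsequence has a further subsequence to which this applies.*

*(ii) If $f$ is non-degenerate, the Gaussian MDP holds at speed $s_n$ if and only if, for every $\varepsilon>0$,*
$$s_n^{-1}\log\mathbb P\big(V_n>\sigma_n^2/n+\varepsilon\big)\to-\infty .$$

**Corollary 3.** *Suppose that for each $h\geq 1$ the set $\{a_{k+h}/a_k:k\ge1\}$ has no rational accumulation point. Then the Gaussian MDP holds at every speed for every non-degenerate admissible $f$. This applies in each of the following cases:*

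* *the ratios $a_{k+1}/a_k$ are integers, or more generally have bounded denominators;*
* *$a_{k+1}/a_k\to\infty$;*
* *$a_{k+1}/a_k\to\theta$, where $\theta^h$ is irrational for all $h\ge1$.*

The first case removes the logarithmic gap from [13, Theorem 1], as well as the restriction to even trigonometric polynomials. The next corollary shows that (AB) alone does not give the Gaussian MDP at all speeds.

**Corollary 4.** *(i) Let $a_k=2^k+k$. Then (AB) holds with $O(1)$ in place of $o(n)$. Let $f(x)=\cos2\pi x+\cos4\pi x$, and suppose $(\log n)/s_n\to\kappa\in[0,\infty]$. Then $\sigma_n^2=n+O(1)$, and $S_n/\sqrt{ns_n}$ satisfies the LDP with speed $s_n$ and rate function*
$$I(t)=\min\{t^2/2,\ \kappa+t^2/4\}.$$

*(ii) Let $0<\alpha<1$ and $a_k=2^k+2^{\lfloor k^\alpha\rfloor}$. Then the conditions of Theorem 1 hold if and only if $s_n=o(n^\alpha)$.*

The sequence in (ii) has far more solutions of two-term equations than the one in (i), yet its Gaussian range is much longer.

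**Method.** The difficulty in Theorem 2 is that conditioning on a rare value of $V_n$ might shift the mean of $S_n$. We avoid this by replacing $x$ with $x+y$, where $y$ is a random almost-period of $V_n$. For fixed $x$, the local variance is then essentially frozen, while the binary digits of $y$ are still nearly unbiased.

## 2. Preliminaries

Fix a speed and write $s=s_n$. All LDPs are at this speed. Constants $C$ may depend on $q$ and $f$, but not on $n$.

Events $H_n$ are *negligible* if $s^{-1}\log\mathbb P(H_n)\to-\infty$. Random variables $\xi_n$ are *negligible* if the events $\{|\xi_n|>\varepsilon\}$ are negligible for each $\varepsilon>0$. We write $\xi_n\approx\xi_n'$ if $\xi_n-\xi_n'$ is negligible. Finite linear combinations of negligible sequences are negligible.

We use three standard facts [9, Theorem 2.3.6, Theorem 4.2.13, Lemma 4.1.23].

* **(F1)** If $s^{-1}\log\mathbb Ee^{s\tau\xi_n}\to v\tau^2/2$ for all $\tau\in\mathbb R$, where $v\ge0$, then $\xi_n$ satisfies the LDP with rate $t^2/(2v)$.
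* **(F2)** If $\xi_n\approx\xi_n'$ and $\xi_n$ satisfies an LDP with a good rate function, then $\xi_n'$ satisfies the same LDP.
* **(F3)** A uniformly bounded sequence of real random variables has a subsequence satisfying an LDP.

Rate functions are unique. An LDP with a given rate function holds as soon as every subsequence has a further subsequence along which it holds.

**Lemma 5.** *(i) Let $\xi_n$ be uniformly bounded and let $p_n\asymp s$. Then $\xi_n$ is negligible if and only if $\|\xi_n\|_{p_n}\to0$.*

*(ii) Let $g_n,G_n$ be trigonometric polynomials with $0\le\widehat{g_n}\le\widehat{G_n}$. If $G_n$ is uniformly bounded and negligible, then so is $g_n$.*

*Proof.* Part (i) follows from
$$\mathbb P(|\xi|>\varepsilon)\le(\|\xi\|_p/\varepsilon)^p,\qquad \|\xi\|_p\le\varepsilon+\|\xi\|_\infty\mathbb P(|\xi|>\varepsilon)^{1/p}.$$
For (ii), note that $|g_n|\le G_n(0)$. Parseval's identity for the $m$-th powers gives $\|g_n\|_{2m}\le\|G_n\|_{2m}$. Now apply (i) with $m=\lceil s\rceil$. ∎

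A finite family $(\gamma_i)$ of nonzero integers is *$K$-sparse* if each interval $[2^j,2^{j+1})$ contains $|\gamma_i|$ for at most $K$ indices $i$. The next lemma is Rudin's inequality [14].

**Lemma 6.** *If $\Lambda$ is dissociated and $p\geq1$, then $\|\sum_{\gamma\in\Lambda}e(\gamma x)\|_p\le C\sqrt{p|\Lambda|}$. If $(\gamma_i)$ is $K$-sparse and $z_i\in\mathbb C$, then*
$$\mathbb P\Big(\Big|\sum_iz_ie(\gamma_ix)\Big|>t\Big)\le4\exp\Big(-\frac{t^2}{8K\sum_i|z_i|^2}\Big).\tag{1}$$

*Proof.* Apply $e^{tu}\le\cosh t+u\sinh t$, valid for $|u|\le1$, to each term and expand the product. Dissociativity gives
$$\mathbb E\exp\Big(\operatorname{Re}\sum_{\gamma\in\Lambda}z_\gamma e(\gamma x)\Big)\le\prod_\gamma\cosh|z_\gamma|\le\exp\Big(\frac12\sum_\gamma|z_\gamma|^2\Big).$$
This subgaussian estimate implies the moment bound.

A $K$-sparse family splits into $2K$ subfamilies, in each of which successive absolute values have ratio greater than $2$. These subfamilies are dissociated. Hölder's inequality therefore gives $\mathbb E\exp(\operatorname{Re}\sum z_ie(\gamma_ix))\le\exp(K\sum|z_i|^2)$. Chernoff's bound for the real and imaginary parts yields (1). ∎

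A *sparse average* is a sum $\frac1n\sum_ie(\gamma_ix)$ over an $O(1)$-sparse family with $O(n)$ members. Since $s=o(n)$, inequality (1) shows that sparse averages are negligible.

## 3. Proof of Theorem 2

We may assume $f\ne0$. Let $\Gamma=\{\gamma:u_\gamma\ne0\}$. By lacunarity, $\Gamma$ is $C$-sparse. Also $|\Gamma|\le Cn$ and $|u_\gamma|\le C$. In particular, if $V_n=\sum_jv_je(jx)$, then
$$A:=\sum_j|v_j|\le C.$$

Put $\phi(\xi)=\min(|\xi|,|\xi|^{-1})$. Summing geometric series gives, for $\xi\ne0$ and $0<\eta\le1$,
$$\sum_{m\in\mathbb Z}\phi(\xi2^{-m})^{1/2}\le C,\qquad\sum_{\gamma\in\Gamma:\ \phi(\gamma/\xi)\le\eta}\phi(\gamma/\xi)^{1/2}\le C\sqrt\eta .\tag{2}$$

### Step 1. Almost-periods of the local variance

We use the sampling argument of Croot, Łaba and Sisask [7]. Let
$$L=\lceil(n/s)^{1/4}\rceil,\qquad N=\lceil L^3s\rceil .$$
Then $L\to\infty$ and $N\log L=o(n)$. Sample $j_1,\dots,j_N$ independently, choosing $j$ with probability $|v_j|/A$, and set
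$$\widetilde V(x)=\frac AN\sum_{i=1}^N\operatorname{Re}\Big(\frac{v_{j_i}}{|v_{j_i}|}e(j_ix)\Big).$$
For each fixed $x$ this has mean $V_n(x)$. By Hoeffding's inequality, it differs from $V_n(x)$ by more than $1/L$ with probability at most $2\exp(-N/(2A^2L^2))$. By Fubini's theorem, we can fix a sample for which
$$\mathbb P\big(|\widetilde V(x)-V_n(x)|>1/L\big)\le2e^{-Ls/C}.$$
Thus $\widetilde V\approx V_n$. Define
$$B=\{y\in[0,1):\operatorname{dist}(j_iy,\mathbb Z)\le1/L\text{ for all }i\le N\}.$$
Divide $(\mathbb R/\mathbb Z)^N$ into $L^N$ cubes of side $1/L$. Under the map $y\mapsto(j_iy)_i$, some cube has a preimage of measure at least $L^{-N}$. A translate of this preimage modulo $1$ lies in $B$. Hence
$$|B|\ge L^{-N}=e^{-o(n)}.\tag{3}$$

From now on $y$ is uniform on $B$ and independent of $x$. We write $\mathbb P$ for the joint law, and $\mathbb P_B,\mathbb E_B$ for integration over $y$ alone. The point $x+y$ is uniform modulo $1$, and $|\widetilde V(x+y)-\widetilde V(x)|\le2\pi A/L$. Therefore
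$$V_n(x+y)\approx V_n(x).\tag{4}$$
Since $S_n(x+y)$ has the same law as $S_n(x)$, it suffices to study $S_n(x+y)$.

### Step 2. The Haar expansion in $y$

For $m\ge0$ let $y_m=2^{-m}\lfloor2^my\rfloor$, and let $\mathcal F_m$ be the $\sigma$-field generated by $y_m$. Put $r_m=1$ if $y-y_m<2^{-m-1}$, and $r_m=-1$ otherwise. Define
$$w(\xi)=\int_0^{1/2}e(\xi t)\,dt-\int_{1/2}^1e(\xi t)\,dt .$$
The function $w$ is bounded and Lipschitz, and $|w(\xi)|=2\sin^2(\pi\xi/2)/(\pi|\xi|)\le2\phi(\xi)$. For an integer $\gamma\ne0$, the Haar expansion and Parseval's identity read
$$e(\gamma y)=\sum_{m\ge0}r_m\,w(\gamma2^{-m})e(\gamma y_m),\qquad\sum_{m\ge0}|w(\gamma2^{-m})|^2=1.\tag{5}$$
Consequently
$$S_n(x+y)=\sum_{m\ge0}r_m\Delta_m,\qquad\Delta_m=\sum_{\gamma\in\Gamma}u_\gamma w(\gamma2^{-m})e\big(\gamma(x+y_m)\big).$$
Each $\Delta_m$ is real and, for fixed $x$, is $\mathcal F_m$-measurable. By (2),
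$$\sup_m\|\Delta_m\|_\infty\le C,\qquad\sum_m\|\Delta_m\|_\infty\le Cn.\tag{6}$$

We claim that
$$Q_n:=\frac1n\sum_m\Delta_m^2\approx V_n(x+y).\tag{7}$$
Expanding the squares gives
$$Q_n=\frac1n\sum_{\gamma,\gamma'\in\Gamma}u_\gamma\overline{u_{\gamma'}}\,R_y(\gamma,\gamma')\,e\big((\gamma-\gamma')(x+y)\big),$$
where
$$R_y(\gamma,\gamma')=\sum_{m\geq0}w(\gamma2^{-m})\overline{w(\gamma'2^{-m})}\,e\big((\gamma-\gamma')(y_m-y)\big).$$
Write $\rho=\gamma'/\gamma$ and $\xi_m=\gamma2^{-m}$. We have $|w(\rho\xi_m)|\le2|\rho\xi_m|^{1/2}$. Since $|y_m-y|\le2^{-m}$, we also have
$$\Big|\overline{w(\rho\xi_m)}\,e\big((\gamma-\gamma')(y_m-y)\big)-\overline{w(\xi_m)}\Big|\le C\min\big(1,|1-\rho||\xi_m|\big)\le C|1-\rho|^{1/2}|\xi_m|^{1/2}.$$
By (2), $\sum_m|w(\xi_m)||\xi_m|^{1/2}\le C$. Using the symmetry of $|R_y|$ for the first bound below, and (5) for the second, we obtain
$$|R_y(\gamma,\gamma')|\le C\phi(\rho)^{1/2},\qquad|R_y(\gamma,\gamma')-1|\le C|1-\rho|^{1/2}.$$

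Fix $0<\eta<1/2$. By these bounds, sparsity and (2), the pairs with $\phi(\rho)<\eta$ or $|1-\rho|<\eta$ contribute at most $C\sqrt\eta$ in absolute value to $Q_n-V_n(x+y)$.

Among the remaining pairs, each $\gamma$ has $O_\eta(1)$ partners $\gamma'$, and
$$\eta|\gamma|\le|\gamma-\gamma'|\le(1+1/\eta)|\gamma|.$$
So their differences $\gamma-\gamma'$ form an $O_\eta(1)$-sparse family with $O_\eta(n)$ members. The corresponding coefficients are $O(1/n)$, uniformly in $y$. Applying (1) in $x$ for each fixed $y$ shows that these pairs make a negligible contribution. Since $\eta$ is arbitrary, (7) follows.

### Step 3. The bias of the digits is negligible

Put $\theta_m=\mathbb E_B[r_m\mid\mathcal F_m]$ and $\Theta=\sum_m\theta_m^2$. These depend on $y$ only. We bound $\Theta$ in the spirit of Chang's lemma [6].

The product $\prod_{m<M}(1+\theta_mr_m)$ equals $2^M$ times the $\mathbb P_B$-measure of the dyadic interval of length $2^{-M}$ containing $y$. It is therefore almost surely positive and at most $1/|B|$. Moreover,
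$$\mathbb E_B\big[(1+\theta_mr_m)^{-1/2}\mid\mathcal F_m\big]=\tfrac12\big(\sqrt{1+\theta_m}+\sqrt{1-\theta_m}\big)\le e^{-\theta_m^2/8}.$$
Thus $\prod_{m<M}(1+\theta_mr_m)^{-1/2}e^{\theta_m^2/8}$ is a supermartingale starting at $1$. Letting $M\to\infty$ and using (3), we get
$$\mathbb E_Be^{\Theta/8}\le|B|^{-1/2}=e^{o(n)}.$$
By Markov's inequality,
$$\Theta/n\approx0.\tag{8}$$

Next consider the drift
$$\sum_m\theta_m\Delta_m=\sum_{\gamma\in\Gamma}u_\gamma\alpha_\gamma(y)e(\gamma x),\qquad\alpha_\gamma(y)=\sum_m\theta_mw(\gamma2^{-m})e(\gamma y_m).$$
By the Cauchy–Schwarz inequality and (2),
$$\sum_{\gamma\in\Gamma}|\alpha_\gamma(y)|^2\le C\sum_{\gamma\in\Gamma}\sum_m\theta_m^2|w(\gamma2^{-m})|\le C\Theta .$$
Apply (1) in $x$ with $y$ fixed. For all $\varepsilon,\eta>0$ this gives
$$\mathbb P\Big(\Big|\sum_m\theta_m\Delta_m\Big|>\varepsilon\sqrt{ns}\Big)\le\mathbb P(\Theta>\eta n)+4e^{-\varepsilon^2s/(C\eta)}.$$
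By (8), and since $\eta$ is arbitrary,
$$\frac{S_n(x+y)}{\sqrt{ns}}\approx Y_n:=\frac1{\sqrt{ns}}\sum_m(r_m-\theta_m)\Delta_m.\tag{9}$$
Finally, let $U_n=\frac1n\sum_m(1-\theta_m^2)\Delta_m^2$. By (6), $0\le U_n\le C$ and $|U_n-Q_n|\le C\Theta/n$. Hence (4), (7) and (8) give
$$U_n\approx V_n(x).\tag{10}$$

### Step 4. A conditional Gaussian MDP

Fix $\tau\in\mathbb R$ and put $\lambda=\tau\sqrt{s/n}$. For each fixed $x$, Taylor's formula gives
$$\log\mathbb E_B\big[e^{\lambda(r_m-\theta_m)\Delta_m}\mid\mathcal F_m\big]=\tfrac12\lambda^2(1-\theta_m^2)\Delta_m^2+O(|\lambda\Delta_m|^3),$$
with an absolute implied constant. By (6), the errors sum to $O(|\lambda|^3n)=o(s)$. The associated exponential martingale has mean $1$, and for fixed $n$ it is bounded. Therefore, uniformly in $x$,
$$\mathbb E_B\exp\big(s\tau Y_n-\tfrac12s\tau^2U_n\big)=e^{o(s)}.\tag{11}$$

By (10), there is a sequence $\varepsilon_n\to0$ such that the event $H_n=\{|U_n-V_n(x)|>\varepsilon_n\}$ has probability at most $e^{-2s/\varepsilon_n}$ for large $n$. Let
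$$G_n=\{x:\mathbb P_B(H_n)\le e^{-s/\varepsilon_n}\}.$$
By Markov's inequality, $G_n^c$ is negligible. Since $U_n\ge0$, we have $V_n\ge-\varepsilon_n$ on $G_n$.

Applying (11) with $2\tau$ gives $\mathbb E_Be^{2s\tau Y_n}\le e^{O_\tau(s)}$. So for $x\in G_n$, the Cauchy–Schwarz inequality shows that $H_n$ contributes at most $e^{O_\tau(s)-s/(2\varepsilon_n)}$ both to (11) and to $\mathbb E_Be^{s\tau Y_n}$. Off $H_n$ we have $U_n=V_n(x)+o(1)$. Hence
$$s^{-1}\log\mathbb E_Be^{s\tau Y_n}=\tfrac12\tau^2V_n(x)+o(1)\quad\text{uniformly for }x\in G_n.$$
By (F1), the following holds along any subsequence.

> $(*)$ If $x_n\in G_n$ and $V_n(x_n)\to v$, then $v\ge0$, and $Y_n(x_n,\cdot)$ satisfies under $\mathbb P_B$ the LDP with rate $t^2/(2v)$.

### Step 5. Integration over $x$

This is the usual argument for mixtures; compare [4]. We work along the subsequence in part (i). The function $J$ is lower semicontinuous and is infinite outside $[-C,C]$. The function $t^2/(2v)$ is jointly lower semicontinuous on $\mathbb R\times[0,\infty)$. So $I$ is lower semicontinuous and $I(t)\ge t^2/(2C)$, which shows that $I$ is a good rate function.

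*Lower bound.* Let $O$ be open, let $t\in O$, and let $v\ge0$ satisfy $J(v)<\infty$. If $\delta_n\to0$ slowly enough, the set $\{x\in G_n:|V_n(x)-v|<\delta_n\}$ has measure at least $e^{-s(J(v)+o(1))}$. Apply $(*)$ to points of this set that minimize $\mathbb P_B(Y_n\in O)$ up to a negligible error. It follows that this probability is at least $e^{-s(t^2/(2v)+o(1))}$ uniformly on the set. Thus
$$\liminf s^{-1}\log\mathbb P(Y_n\in O)\ge-J(v)-t^2/(2v).$$

*Upper bound.* Let $F$ be closed, and suppose that $\ell:=\limsup s^{-1}\log\mathbb P(Y_n\in F)>-\infty$. Split $[-C,C]$ into $\lceil s\rceil=e^{o(s)}$ intervals of equal length. Since $G_n^c$ is negligible, along a further subsequence we can choose one of these intervals, $D_n$, so that $D_n$ converges to a point $v$ and
$$s^{-1}\log\mathbb P\big(x\in G_n,\ V_n(x)\in D_n,\ Y_n\in F\big)\to\ell .$$
This probability is at most
$$\mathbb P(V_n\in D_n)\cdot\sup_{x\in G_n,\ V_n(x)\in D_n}\mathbb P_B(Y_n\in F).$$
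By $(*)$ and the LDP for $V_n$, we get $v\ge0$ and
$$\ell\le-J(v)-\inf_{t\in F}t^2/(2v)\le-\inf_FI.$$

So $Y_n$ satisfies the LDP with rate $I$. Part (i) now follows from (9), (F2) and (F3).

### Step 6. Proof of part (ii)

By the subsequence principle and (F3), we may assume that $\sigma_n^2/n\to v_0>0$ and that $V_n$ satisfies an LDP with rate $J$. The Gaussian MDP is then equivalent to $I(t)=t^2/(2v_0)$. The condition in (ii) is equivalent to $J=\infty$ on $(v_0,\infty)$.

If $J(v)<\infty$ for some $v>v_0$, then $I(t)\le J(v)+t^2/(2v)<t^2/(2v_0)$ for large $t$. So the Gaussian MDP fails.

Conversely, suppose the condition in (ii) holds. Since $V_n$ is bounded,
$$\mathbb E|V_n-\mathbb EV_n|=2\,\mathbb E(V_n-\mathbb EV_n)_+\to0 .$$
Hence $J(v_0)=0$. Together with $J=\infty$ on $(v_0,\infty)$, this gives $I(t)=t^2/(2v_0)$. ∎

## 4. Approximation of admissible functions

Write $Z_n^f=S_n^f/\sqrt{ns}$. The first lemma uses a classical device of Takahashi and Philipp; see [11].

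**Lemma 7.** *Let $g$ be a real mean-zero trigonometric polynomial of degree at most $N$, and let $p=\lceil\log_q(4N)\rceil$. Then $\|S_n^g\|_2^2\le pn\|g\|_2^2$. If $|\lambda|p\|g\|_\infty\le1$, then*
$$\log\mathbb Ee^{\lambda S_n^g}\le\lambda^2pn\|g\|_2^2 .$$

*Proof.* Split the indices into residue classes modulo $p$. Within a class, successive $a_k$ have ratio at least $4N$. So a relation $\sum j_ka_k=0$ with integers $|j_k|\le2N$ forces all $j_k=0$.

In particular, the functions $g(a_kx)$ in one class are orthogonal, and the first bound follows from the Cauchy–Schwarz inequality. For the second bound use $e^u\le1+u+u^2$, valid for $|u|\le1$. For a class $\mathcal K$ it gives
$$\mathbb E\prod_{k\in\mathcal K}e^{p\lambda g(a_kx)}\le\mathbb E\prod_{k\in\mathcal K}\big(1+p\lambda g+p^2\lambda^2g^2\big)(a_kx)=\big(1+p^2\lambda^2\|g\|_2^2\big)^{|\mathcal K|}.$$
Hölder's inequality over the $p$ classes completes the proof. ∎

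**Lemma 8.** *Let $f$ be admissible. There are real mean-zero trigonometric polynomials $f_j$ and positive numbers $\eta_j\to0$ such that $\|S_n^f-S_n^{f_j}\|_2^2\le\eta_jn$ for all $n$, and, for every $\varepsilon>0$,*
$$\limsup_{n\to\infty}s^{-1}\log\mathbb P\big(|Z_n^f-Z_n^{f_j}|>\varepsilon\big)\le-\frac{\varepsilon^2}{4\eta_j}.\tag{12}$$

*Proof.* Let $|f|\le M$ and $N\geq 2$. The periodic function $F(x)=\sup_z\{f(z)-\sqrt N|x-z|\}$ is $\sqrt N$-Lipschitz and satisfies
$$0\le F(x)-f(x)\le\operatorname{osc}\big(f;(x-\delta,x+\delta)\big),\qquad\delta=2M/\sqrt N .$$
Its $N$-th Fejér mean differs from it by $O(N^{-1/2}\log N)$ uniformly. Adding a constant of this size gives a polynomial majorant of $f$. This majorant is bounded independently of $N$, and its $L^1$ distance from $f$ is $O((\log N)^{-\beta})$. A minorant is obtained in the same way.

Take $N=2^{2^i}$ and subtract the means. This gives uniformly bounded mean-zero polynomials $f_i^\pm$ of degree at most $2^{2^i}$ with
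$$f_i^--C2^{-\beta i}\le f\le f_i^++C2^{-\beta i},\qquad\|f_i^\pm-f\|_2^2\le C2^{-\beta i}.\tag{13}$$
Put $f_i=f_i^+$. For $g=f_i^\pm-f_{i-1}$, Lemma 7 applies with $p\le C2^i$, $\|g\|_\infty\le C$ and $\|g\|_2^2\le C2^{-\beta i}$. Telescoping gives
$$\|S_n^f-S_n^{f_j}\|_2\le C\sqrt n\sum_{i>j}2^{(1-\beta)i/2}.\tag{14}$$

Now fix $j\ge1$, $\tau\ne0$ and $\alpha\in(1/\beta,1)$. Put $\lambda=\tau\sqrt{s/n}$, which tends to $0$. Choose the integer $\ell$ with $2^\ell\le|\lambda|^{-\alpha}<2^{\ell+1}$; then $\ell>j$ for large $n$. Let $g_i=f_i-f_{i-1}$ for $j<i<\ell$, and let $g_\ell=f_\ell^\pm-f_{\ell-1}$, where the sign is that of $\lambda$. By (13), pointwise,
$$\lambda(f-f_j)\le C|\lambda|2^{-\beta\ell}+\lambda\sum_{i=j+1}^\ell g_i .$$
Apply Hölder's inequality with exponents $i^2$, which is allowed because $\sum_{i\ge2}i^{-2}<1$. Since $|\lambda|\ell^22^\ell\to0$, Lemma 7 applies to every $g_i$ with parameter $i^2\lambda$ when $n$ is large. We obtain
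$$\log\mathbb Ee^{\lambda(S_n^f-S_n^{f_j})}\le C|\lambda|^{1+\alpha\beta}n+C\lambda^2n\sum_{i>j}i^22^{(1-\beta)i}.$$
Here $\lambda^2n=\tau^2s$, and the first term is $o(s)$ because $\alpha\beta>1$.

The last series and the series in (14) tend to $0$ as $j\to\infty$. So we can choose $\eta_j\to0$, independent of $\tau$, such that the $L^2$ bound holds and
$$\limsup_n s^{-1}\log\mathbb Ee^{s\tau(Z_n^f-Z_n^{f_j})}\le\eta_j\tau^2.$$
Chernoff's bound with $\tau=\pm\varepsilon/(2\eta_j)$ gives (12). ∎

## 5. Proof of Theorem 1

In this section constants may also depend on $b,c,h$. Put
$$T_n=T_n^{b,c,h}=\frac1n\sum_{k\le n,\ d_k\ne0}e(d_kx).$$
Then $E_m(n)=\|nT_n\|_{2m}^{2m}$. By Lemma 5(i), condition (c) says exactly that every $T_n^{b,c,h}$ is negligible. We first prove the equivalence of (c) and (d), separately for each triple $(b,c,h)$.

**(d) ⇒ (c).** Fix $K\ge1$, and put $M=\lceil Ks\rceil$ and $m=\lceil s\rceil$. From $\{k\le n:d_k\ne0\}$, repeatedly remove blocks of $M$ indices whose values $d_k$ are distinct and form a dissociated set. When this is no longer possible, the remaining values form a set of dimension less than $M$. By (d), only $o(n)$ indices remain. There are at most $n/M$ blocks, so Lemma 6 gives
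$$\|T_n\|_{2m}\le\frac1n\cdot\frac nM\cdot C\sqrt{mM}+o(1)\le\frac C{\sqrt K}+o(1).$$
Since $K$ is arbitrary, $\|T_n\|_{2m}\to0$.

**(c) ⇒ (d).** We use the random selection and maximal relation argument from the work of Pisier and Bourgain on Sidon sets [12, 5]. Suppose that $\dim A_n\le Ks$, and that $\mathcal K_n=\{k\le n:d_k\in A_n\}$ has at least $\varepsilon n$ elements along a subsequence. Put
$$M=2\lceil Ks\rceil,\qquad g=\frac1{|\mathcal K_n|}\sum_{k\in\mathcal K_n}e(d_kx).$$
We have $0\le\varepsilon\widehat g\le\widehat{T_n}$, so Lemma 5 gives $\eta:=\|g\|_M\to0$ along this subsequence.

Choose $k_1,\dots,k_M$ independently and uniformly from $\mathcal K_n$. Call $\epsilon\in\{0,\pm1\}^M$ a *relation* if $\sum_i\epsilon_id_{k_i}=0$. A given vector with $j\geq1$ nonzero entries is a relation with probability at most $\int_0^1|g|^j\le\eta^j$. Since $3^M\eta^{M/2}<1$ for large $n$, there is a sample in which every relation has fewer than $M/2$ nonzero entries.

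For this sample, take a relation with maximal support, allowing the zero vector. No nonzero relation is supported on the complementary positions, since it could be added to the chosen one. So the values $d_{k_i}$ at those positions are distinct and form a dissociated subset of $A_n$. There are more than $M/2\ge Ks$ of them, a contradiction.

**The local variance in terms of $b$ and $c$.** Define
$$W_n^{b,c}=\frac1n\sum e\big((ba_\ell-ca_k)x\big),$$
where the sum runs over $k,\ell\le n$ with $ba_\ell/(ca_k)\in[\frac12,2]\setminus\{1\}$. By lacunarity, $|k-\ell|$ is bounded in this sum. We have $W_n^{c,b}=\overline{W_n^{b,c}}$, and for a real mean-zero trigonometric polynomial $f$,
$$V_n-\sigma_n^2/n=2\sum_{b,c\ge1}\widehat f(b)\overline{\widehat f(c)}\,W_n^{b,c}.\tag{15}$$
For $k\ne\ell$ we have $|a_\ell-a_k|\asymp a_{\max(k,\ell)}$. So $W_n^{b,b}$ is a sparse average and is always negligible.

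**(b) ⇒ (c).** The functions in (b) are non-degenerate, because $\sigma_n\ge\frac12\sqrt{n/2}$ by the triangle inequality. For them, (15) gives
$$V_n-\sigma_n^2/n\approx\pm\tfrac14\big(W_n^{b,c}+W_n^{c,b}\big).$$
Theorem 2(ii), applied with both signs, shows that $W_n^{b,c}+W_n^{c,b}$ is negligible. By Lemma 5(ii), so is $W_n^{b,c}$. Thus $W_n^{b,c}$ is negligible for all $b,c$.

Discard from $T_n^{b,c,h}$ the at most $h$ terms with $k+h>n$. The remaining terms with $ba_{k+h}/(ca_k)\in[\frac12,2]$ form a subsum of $W_n^{b,c}$, which is negligible by Lemma 5(ii). The other terms satisfy $\frac12a_{k+h}\le|d_k|\le(b+c)a_{k+h}$, so they form a sparse average. Hence $T_n^{b,c,h}$ is negligible.

**(c) ⇒ (a).** Split $W_n^{b,c}$ according to the boundedly many values of $\ell-k$.

* The part with $\ell-k=h>0$ is a subsum of $T_n^{b,c,h}$.
* The part with $k-\ell=h>0$ is a subsum of $\overline{T_n^{c,b,h}}$.
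* The part with $k=\ell$ is empty or a sparse average.

So every $W_n^{b,c}$ is negligible. By (15), $V_n\approx\sigma_n^2/n$ for every real mean-zero trigonometric polynomial.

Let $f$ be admissible and non-degenerate, and take $f_j$ from Lemma 8. The sequences $\|S_n^{f_j}\|_2^2/n$ and $\|S_n^f\|_2^2/n$ are bounded in $n$, by Lemmas 7 and 8. Given any subsequence, pass to a further one along which they converge to $v_j$, for every $j$, and to $v>0$, respectively. Lemma 8 gives $v_j\to v$. By Theorem 2(i), $Z_n^{f_j}$ satisfies the LDP with rate $t^2/(2v_j)$.

Let $F$ be closed, let $t\in\mathbb R$, and put $\pi_{n,j}=\mathbb P(|Z_n^f-Z_n^{f_j}|>\varepsilon)$. Then
$$\mathbb P(Z_n^f\in F)\le\mathbb P\big(\operatorname{dist}(Z_n^{f_j},F)\le\varepsilon\big)+\pi_{n,j},$$
$$\mathbb P\big(|Z_n^f-t|<2\varepsilon\big)\ge\mathbb P\big(|Z_n^{f_j}-t|<\varepsilon\big)-\pi_{n,j}.$$
Use (12), and let first $n\to\infty$, then $j\to\infty$, and then $\varepsilon\to0$. This shows that $Z_n^f$ satisfies the LDP with rate $t^2/(2v)$. Equivalently, the Gaussian MDP holds along our subsequence. The subsequence principle gives (a).

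Finally, **(a) ⇒ (b)** holds because the functions in (b) are admissible and non-degenerate. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Fix $b,c,h$. Since $c/b$ is not an accumulation point of the set $\{a_{k+h}/a_k\}$, the nonzero values of
$$d_k/a_{k+h}=b-ca_k/a_{k+h}$$
are bounded away from zero. They are also bounded. So $T_n^{b,c,h}$ is a sparse average, and (c) holds.

In the first two listed cases, the set $\{a_{k+h}/a_k\}$ has no finite accumulation point. In the third, its only accumulation point is $\theta^h$. ∎

**The relation to (AB).** Fix $b,c$, and choose $H$ with $q^H\ge2\max(b,c)$. If $|k-\ell|>H$, then $|ba_\ell-ca_k|\asymp a_{\max(k,\ell)}$. So $ba_\ell-ca_k=d$ has $O(1)$ such solutions, uniformly in $d$. For $d\ne0$ it has at most one solution with $k=\ell$. Each remaining solution has $1\le|k-\ell|\le H$. Hence (AB) is equivalent to condition (d) for one-element sets.

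**Proof of Corollary 4.** Both sequences satisfy $a_{k+1}\ge\frac32a_k$.

(i) Here
$$d_k=(b2^h-c)2^k+(b-c)k+bh.$$
As a function of $k$ this is strictly convex, strictly concave, or linear and nonconstant. So it takes each value at most twice. By the preceding paragraph, (AB) holds with $O(1)$.

We have $a_{k+1}-2a_k=1-k$. For any other fixed value of $\ell-k$, we have $|a_\ell-2a_k|\asymp2^k$ for large $k$. Hence $a_\ell=2a_k$ has finitely many solutions, and $\sigma_n^2=n+O(1)$. Dropping sparse averages and $O(1)$ further terms from (15) gives
$$V_n\approx1+\operatorname{Re}W_n^{1,2}\approx1+D_n,\qquad D_n(x)=\frac1n\sum_{j=1}^n\cos2\pi jx .$$
For $|x|\le1/2$ we have $|D_n(x)|\le\min\{1,1/(2n|x|)\}$ and $D_n(x)\ge1-2\pi n|x|$. Thus, for $0<\varepsilon<1$,
$$\mathbb P(|D_n|>\varepsilon)\le\frac1{\varepsilon n},\qquad\mathbb P(D_n\ge1-\varepsilon)\ge\frac{\varepsilon}{\pi n}.$$
So every subsequential rate function $J$ of $V_n$ satisfies
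$$J(1)=0,\qquad J(v)\ge\kappa\ \ (v\ne1),\qquad J(2)=\kappa,\qquad J(v)=\infty\ \ (v>2).$$
For each such $J$, Theorem 2(i) gives $I(t)=\min\{t^2/2,\kappa+t^2/4\}$. The LDP therefore holds along the whole sequence.

(ii) If $c\ne b2^h$, then $|d_k|\asymp2^k$ for large $k$. So $T_n^{b,c,h}$ is a sparse average, and this triple satisfies (c) and (d) at every speed.

Let $c=b2^h$. For all but $O(n^\alpha)$ indices $k\le n$ we have $\lfloor(k+h)^\alpha\rfloor=\lfloor k^\alpha\rfloor$, and for these indices
$$d_k=(b-c)2^{\lfloor k^\alpha\rfloor}.$$
These values lie in the dissociated set $\Lambda_n=\{(b-c)2^j:0\le j\le n^\alpha\}$, and each is taken by $O(n^{1-\alpha})$ of these indices. Hence, for every finite $A\subset\mathbb Z\setminus\{0\}$,
$$\#\{k\le n:d_k\in A\}\le Cn^{1-\alpha}\dim A+O(n^\alpha).$$
This proves (d) when $s_n=o(n^\alpha)$.

Otherwise, $n^\alpha=O(s_n)$ along a subsequence. Take $A_n=\Lambda_n$ along that subsequence, and $A_n=\emptyset$ elsewhere. Then $\dim A_n=O(s_n)$, while along the subsequence $d_k\in A_n$ for $n-o(n)$ indices $k\le n$. So (d) fails. ∎
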